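\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\md}{\operatorname{md}}

\title{Optimal topological sampling in manifolds with curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact set is often known only through a noisy sample, and one hopes that an offset of the sample has the right homotopy type. We determine exactly when this is guaranteed by a lower bound on the gradient of the distance function in an annular region. The ambient space is any complete Riemannian manifold with curvature bounded below, and nothing is assumed about its injectivity radius. (For a positive curvature bound $\kappa$, necessity is proved at scales below $\pi/(2\sqrt\kappa)$.) In nonnegative curvature, for sets of $\mu$-reach at least $R$, some offset is guaranteed to work if and only if the Hausdorff distance is at most $R(\sqrt{1+\mu^2}-1)/(\sqrt{1+\mu^2}+1)$. The optimal constant was previously known only for $\mu=1$. We also show that the sample determines the homotopy type, by any method at all, if and only if the Hausdorff distance is less than $(1+\mu)R/4$.
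\end{abstract}

\section{Introduction}

Measurements of a shape usually come as a cloud of points which misses parts of the shape and strays from it. A simple way to turn such a cloud into a space is to replace each point by a ball. For a compact subset $K$ of a Riemannian manifold $\M$ we write $d_K$ for the distance from $K$ and $K_r=\{d_K\le r\}$ for the $r$-offset. We call a compact set $L$ an \emph{$(\eps,\delta)$-sample} of $K$ if
$$K\subseteq L_\eps\qquad\text{and}\qquad L\subseteq K_\delta .$$
The case $\eps=\delta$ is the bound $d_H(K,L)\le\delta$ on the Hausdorff distance. We ask how small $\eps$ and $\delta$ must be, and which radii $r$ may be used, for $L_r$ to have the homotopy type of $K$ or of a prescribed offset of $K$.

The answer depends on a feature size of $K$. The classical one is the reach, the distance up to which nearest points in $K$ are unique. Niyogi, Smale and Weinberger \cite{NSW} treated submanifolds of positive reach. Attali, Dal Poz Kou\v{r}imsk\'a, Fillmore, Ghosh, Lieutier, Stephenson and Wintraecken \cite{tight} found the optimal condition for sets of reach at least $R$. In Euclidean space it is $\eps+\sqrt2\,\delta\le(\sqrt2-1)R$, and they give Riemannian versions as well.

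A set with a concave corner has reach zero. To handle such sets Chazal, Cohen-Steiner and Lieutier \cite{CCL} used the generalized gradient $\nabla_K$ of $d_K$. A point is \emph{$\mu$-critical} if $\|\nabla_K\|\le\mu$ there, and $K$ has \emph{$\mu$-reach} at least $R$ if $\|\nabla_K\|\ge\mu$ wherever $0<d_K<R$. For $\mu=1$ we get back the reach. Sampling conditions in terms of the $\mu$-reach appear in \cite{CCL}, in Attali, Lieutier and Salinas \cite{ALS}, and in Kim, Shin, Chazal, Rinaldo and Wasserman \cite{Kim}. As is remarked in \cite{tight}, these bounds were not shown to be tight.

Turner \cite{Turner} excluded $\mu$-critical points only from an annular region, and allowed a curved ambient space. Her main theorem concerns manifolds of nonnegative curvature and injectivity radius greater than $r$. It says that $L_r$ deformation retracts to $K_{r-\delta}$ if $d_H(K,L)<\delta$, $(4+\mu^2)\delta<\mu^2r$, and no $\mu$-critical point has $r-\delta\le d_K\le r+\delta+2\delta/\mu$.\footnote{This is the annulus assumed in her proof. The statement in the arXiv version prints a thinner one; see Section \ref{sec:app}.}

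We replace these sufficient conditions by one which is also necessary. Let $\M^n_\kappa$ be the simply connected $n$-dimensional space of constant curvature $\kappa$. Let $h_\kappa(r,s)$ be the hypotenuse of a right triangle in $\M^2_\kappa$ with legs $r$ and $s$, so that $h_0(r,s)=\sqrt{r^2+s^2}$. Put $\varpi=\pi/(2\sqrt\kappa)$ if $\kappa>0$ and $\varpi=\infty$ otherwise. By convention $h_\kappa(r,s)=\infty$ if $\max\{r,s\}\ge\varpi$. Our main theorem is the following.

\begin{thm*}
Let $0<\mu\le1$ and $0\le a<b$, and let $\eps,\delta\ge0$ be not both zero. Call $r$ admissible if $r\ge a+\eps$ and
$$h_\kappa\Big(r,\frac{t-r+\eps}{\mu}\Big)+\delta\le t\qquad\text{for some }t\in(r-\eps,b].$$
\begin{enumerate}
\item[(i)] Let $\M$ be complete with sectional curvature at least $\kappa$. Let $K\subseteq \M$ be compact with $\|\nabla_K\|\ge\mu$ wherever $a<d_K<b$, and let $L$ be an $(\eps,\delta)$-sample of $K$. If $r$ is admissible then $L_r$ deformation retracts to $K_{r-\eps}$ and to $K_a$.
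\item[(ii)] Let $b<\varpi$ and $n\ge2$. If $r$ is not admissible, there are such sets $K,L$ in $\M^n_\kappa$ for which $L_r$ is homotopy equivalent to no $K_t$ with $a\le t<b$. If $\kappa\le0$ and no radius is admissible, one pair $K,L$ does this for all $r\ge0$ at once.
\end{enumerate}
\end{thm*}

We prove this with the constant $\mu$ replaced by a function of $d_K$ (Theorems \ref{thm:main} and \ref{thm:sharp}). When the inequalities are strict, $L_r$ is even ambient isotopic to the offsets of $K$. For $\kappa\le0$, which includes both cases treated in \cite{Turner}, the characterization has no restriction on the parameters. For $\kappa>0$ we do not prove necessity when $b\ge\varpi$, and our example defeating all radii at once lies in a disjoint union of spheres.

Taking $\kappa=0$ and $a=0$ gives the optimal sampling condition for the $\mu$-reach.

\begin{thm*}
Let $A$ be a compact set of $\mu$-reach at least $R$ in a complete manifold of nonnegative curvature, and let $S$ be an $(\eps,\delta)$-sample of $A$, where $\eps+\delta>0$. If
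$$\eps+\sqrt{1+\mu^2}\,\delta\le\big(\sqrt{1+\mu^2}-1\big)R$$
then $S_r$ deformation retracts to $A$ for $r=(R+\eps)/(1+\mu^2)$. If the inequality fails, there are such compact sets $A,S\subset\R^2$ for which no offset of $S$ is homotopy equivalent to $A$.
\end{thm*}

As in \cite{Turner}, and in the critical point theory behind it \cite{Grove}, the retraction is the flow of a vector field chosen inside a field of cones. This is set up in Section \ref{sec:cones}. Turner obtains her cones from a stability theorem for $\mu$-critical points, applied to an auxiliary set. We construct them directly. From a point $x$ on the boundary of $L_r$ we climb $d_K$ to a point $y$ (Section \ref{sec:growth}). A single use of Toponogov's theorem then shows that moving away from $y$ brings $x$ closer to both $K$ and $L$ (Section \ref{sec:rec}). Playing the growth of $d_K$ against a law of cosines is an idea from \cite{CCL}. In Section \ref{sec:sharp} we build tapered cavities in which this argument loses nothing. Section \ref{sec:app} makes the bounds explicit and finds the threshold beyond which no method can recover the homotopy type.

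\section{Cone fields}\label{sec:cones}

Throughout, $\M$ is a smooth complete connected Riemannian manifold without boundary, compact sets are nonempty, and deformation retractions are strong. A \emph{segment} is a minimizing geodesic of unit speed. For $x\notin K$ let $\Gamma_K(x)\subset T_x\M$ be the set of initial vectors of all segments from $x$ to nearest points of $K$. We use two standard facts. First, $\Gamma_K$ has closed graph, because a limit of segments is a segment. Second, by the first variation formula \cite[Section 4.5]{BBI}, the right derivative of $d_K$ along a smooth curve leaving $x$ with velocity $v$ is
\begin{equation}\label{eq:firstvar}
-\max_{u\in\Gamma_K(x)}\langle u,v\rangle .
\end{equation}

Let $-\nabla_K(x)$ be the point of the convex hull of $\Gamma_K(x)$ nearest to the origin. This agrees with the gradient used in \cite{CCL,Turner}. The norm $\|\nabla_K(x)\|$ is lower semicontinuous in $x$, and it is the maximum of \eqref{eq:firstvar} over $\|v\|\le1$. If it is nonzero then
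\begin{equation}\label{eq:down}
v=-\nabla_K(x)/\|\nabla_K(x)\|\quad\text{satisfies}\quad\langle v,u\rangle\ge\|\nabla_K(x)\|\ \text{ for all }u\in\Gamma_K(x).
\end{equation}

Fix $0\le c<b$ and $\lambda,r>0$, and let $W=\{c<d_K<b\}$. We consider the following conditions on a vector $v$ at $x\in W$.
\begin{enumerate}
\item[(C1)] $\langle v,u\rangle>\lambda$ for all $u\in\Gamma_K(x)$.
\item[(C2)] If $d_L(x)=r$, then $\langle v,u\rangle>0$ for all $u\in\Gamma_L(x)$.
\end{enumerate}
They cut out a convex part of a cone at each point. When no set $L$ is given, (C2) is omitted.

\begin{lem}\label{lem:patch}
If at each $x\in W$ some unit vector satisfies (C1) and (C2), then there is a smooth vector field $X$ on $W$ with $\|X\|\le1$ which satisfies them everywhere.
\end{lem}
\begin{proof}
Extend the vector at $x$ to a smooth unit field near $x$. Since $\Gamma_K$ and $\Gamma_L$ have closed graphs, the conditions hold on a neighborhood of $x$. (If $d_L(x)\ne r$, take a neighborhood which misses $\{d_L=r\}$.) They are preserved by convex combinations, so a partition of unity gives $X$.
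\end{proof}

\begin{lem}\label{lem:flow}
Let $X$ be as in Lemma \ref{lem:patch}. For $d_K(x)<b$ and $s\ge0$ define $H(x,s)$ by following $X$ for time $s$, stopping on arrival in $K_c$. Then $H$ is well defined and continuous, it is $1$-Lipschitz in $s$, and
$$d_K(H(x,s))\le\max\{c,\ d_K(x)-\lambda s\}.$$
If $K_c\subseteq L_r\subseteq\{d_K<b\}$, then $H$ restricts to a deformation retraction from $L_r$ to $K_c$.
\end{lem}
\begin{proof}
By \eqref{eq:firstvar} and (C1), $d_K$ decreases along trajectories at rate at least $\lambda$. So a maximal forward trajectory in $W$ has finite duration and finite length. It converges to a point outside $W$, which must have $d_K=c$. This defines $H$ and gives the two estimates.

For $c'\in(c,b)$, trajectories cross the level $d_K=c'$ with $d_K$ strictly decreasing. The time of arrival in $K_{c'}$ is therefore continuous, and so is the flow stopped in $K_{c'}$. That flow is everywhere within $(c'-c)/\lambda$ of $H$. Hence $H$ is a uniform limit of continuous maps.

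By (C2) and the closed graph of $\Gamma_L$, the function $d_L$ is strictly decreasing along a trajectory near any time at which it equals $r$. So no trajectory leaves the closed set $L_r$. By time $b/\lambda$ every point has reached $K_c$.
\end{proof}

\section{Distance functions without $\mu$-critical points}\label{sec:growth}

Fix $0\le a<b$. A \emph{profile} is a continuous function $m:(a,b]\to(0,1]$ with $\inf m>0$. We say that $K$ \emph{has profile $m$} if
$$\|\nabla_K(x)\|\ge m(d_K(x))\qquad\text{whenever }a<d_K(x)<b .$$
Thus $m$ is a lower bound for the critical function of \cite{CCL}. The main example is a constant $\mu$. We put
$$\Lambda(\tau,t)=\int_\tau^t\frac{du}{m(u)} .$$
The first lemma is an integrated form of \cite[Lemma 4.1]{Lyt}.

\begin{lem}\label{lem:climb}
Let $0<\tau<t$, let $m$ be continuous and positive on $[\tau,t]$, and suppose that $\|\nabla_K\|\ge m(d_K)$ on $\{\tau\le d_K<t\}$. If $d_K(x)=\tau$, there is a point $y$ with $d_K(y)=t$ and $d(x,y)\le\Lambda(\tau,t)$.
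\end{lem}
\begin{proof}
For $0<\alpha<1$ maximize $\Lambda(\tau,d_K(z))-\alpha\, d(x,z)$ over the compact set $\{\tau\le d_K\le t\}$. At a point with $d_K(z)<t$, moving at unit speed in the direction of $\nabla_K(z)$ stays in this set and increases the function at rate at least $1-\alpha$. So a maximizer $z$ has $d_K(z)=t$. Comparing with the value $0$ at $x$ gives $\alpha\, d(x,z)\le\Lambda(\tau,t)$. Let $\alpha\to1$ and use compactness.
\end{proof}

From now on the sectional curvature of $\M$ is at least $\kappa$. Let $\sn$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and put $\cs=\sn'$ and $\md(t)=\int_0^t\sn$. Let $\Delta(\ell,s,\theta)$ be the third side of the triangle in $\M^2_\kappa$ with sides $\ell,s$ enclosing the angle $\theta$. The law of cosines reads
\begin{equation}\label{eq:cos}
\md\Delta(\ell,s,\theta)=\md(\ell)+\cs(\ell)\md(s)-\sn(\ell)\sn(s)\cos\theta .
\end{equation}
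The side $\Delta$ is nondecreasing in $\theta$. It is also $\sn(\ell)$-Lipschitz in $\theta$, since one endpoint moves on a circle at that speed. On $[0,\varpi)^2$ the function $h=h_\kappa=\Delta(\cdot,\cdot,\pi/2)$ is strictly increasing in each variable. We use Toponogov's theorem \cite{CE} in its hinge form: if segments from $x$ to $p$ and from $x$ to $y$ enclose the angle $\theta$, then
\begin{equation}\label{eq:top}
d(p,y)\le\Delta\big(d(x,p),d(x,y),\theta\big).
\end{equation}

Curvature limits how fast the gradient can grow with $d_K$, so some profiles can be improved for free. Suppose $b<\varpi$. Call $m$ \emph{saturated} if $\sn(t)^2(1-m(t)^2)$ is nondecreasing. Constant profiles are saturated. In general we define a saturated profile $\bar m\ge m$ by
$$\sn(t)^2\big(1-\bar m(t)^2\big)=\min_{t\le\tau\le b}\sn(\tau)^2\big(1-m(\tau)^2\big).$$
The next proposition is needed only for nonconstant profiles. The monotonicity behind it is known along gradient curves \cite{Lieutier,ACNS}, and we prove the form we use.

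\begin{prop}\label{prop:sat}
Let $b<\varpi$. If $K$ has profile $m$ then it has profile $\bar m$.
\end{prop}
\begin{proof}
We may assume that $\{a<d_K<b\}$ is nonempty. By Lemma \ref{lem:climb} every level $t\in(a,b)$ is then nonempty. Let $\chi(t)\ge m(t)$ be the minimum of $\|\nabla_K\|$ on $\{d_K=t\}$, which is lower semicontinuous in $t$. It suffices to show that $G=\sn^2\cdot(\chi^2-1)$ is nonincreasing.

Fix $t$, let $x$ realize $\chi_0=\chi(t)$, and put $\beta_0=\cs(t)(1-\chi_0^2)/(\sn(t)\chi_0)$. We claim that the lower right Dini derivative of $\chi$ at $t$ is at most $\beta_0$. Otherwise there is $\beta>\beta_0$ with $\chi(t+\eta)\ge\chi_0+\beta\eta$ for all small $\eta\ge0$. Lemma \ref{lem:climb} then gives a point $y$ with $d_K(y)=t+\eta$ and
$$\sigma:=d(x,y)\le\frac\eta{\chi_0}-\frac{\beta\eta^2}{2\chi_0^2}+O(\eta^3).$$
By \eqref{eq:firstvar}, some $u\in\Gamma_K(x)$ makes an angle at most $\arccos(-\chi_0)$ with a segment from $x$ to $y$. So \eqref{eq:top} and \eqref{eq:cos} give
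$$\eta\le\chi_0\sigma+\tfrac12\beta_0\chi_0\sigma^2+O(\sigma^3)\le\eta-\frac{(\beta-\beta_0)\eta^2}{2\chi_0}+O(\eta^3),$$
which is false for small $\eta$. This proves the claim.

It follows that the lower right Dini derivative of $G$ is at most $0$ everywhere. For $t_1<t_2$ and $\alpha>0$, the set of $t\in[t_1,t_2]$ with $G(t)\le G(t_1)+\alpha(t-t_1)$ is closed, because $G$ is lower semicontinuous. By the bound on the derivative its largest element is $t_2$. Let $\alpha\to0$.
\end{proof}

\section{Reconstruction theorem}\label{sec:rec}

Fix a profile $m$ and numbers $\eps,\delta\ge0$ with $\eps+\delta>0$. A radius $r$ is \emph{admissible} if $r\ge a+\eps$ and
\begin{equation}\label{eq:adm}
h\big(r,\Lambda(r-\eps,t)\big)+\delta\le t\qquad\text{for some }t\in(r-\eps,b].
\end{equation}
For $m\equiv\mu$ this is the definition in the introduction. We first show that the cones of Section \ref{sec:cones} are nonempty.

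\begin{lem}\label{lem:key}
Let $K$ have profile $m$, let $L$ be an $(\eps,\delta)$-sample of $K$, let $r$ be admissible, and put $c=r-\eps$. Then $r>0$ and $r+\delta<b$. Moreover there is $\lambda>0$ such that at each point of $W=\{c<d_K<b\}$ some unit vector satisfies (C1) and (C2).
\end{lem}
\begin{proof}
Take $t$ as in \eqref{eq:adm} and put $s=\Lambda(c,t)>0$. Then $r+\delta<h(r,s)+\delta\le t\le b$. If $r=0$ then $\eps=c=0$ and $s+\delta\le t\le s$, contradicting $\eps+\delta>0$.

At points with $d_L(x)\ne r$ the vector \eqref{eq:down} works for any $\lambda<\inf m$. Suppose that $x\in W$ and $d_L(x)=r$, so that $\tau=d_K(x)$ lies in $(c,r+\delta]$. By Lemma \ref{lem:climb} there is a point $y$ with
$$d_K(y)=t,\qquad 0<\sigma:=d(x,y)\le\Lambda(\tau,t)<s .$$
Let $w$ be the initial vector of a segment from $x$ to $y$. We show that $v=-w$ works.

Let $u\in\Gamma_L(x)$ lead to $p\in L$. Since $p\in K_\delta$,
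$$d(p,y)\ge t-\delta\ge h(r,s)>h(r,\sigma).$$
By \eqref{eq:top} the angle between $u$ and $w$ exceeds $\pi/2$. This is (C2).

Now let $u\in\Gamma_K(x)$, and put $\ell=\min\{\tau,r\}$ and $p=\exp_x(\ell u)$. Then $d_K(p)=\tau-\ell$, so $d(p,y)-h(\ell,\sigma)\ge g(\tau)$, where
$$g(\tau)=\big[t-\delta-h(r,s)\big]+\big[h(r,s)-h(\ell,\Lambda(\tau,t))\big]+\big[\delta-(\tau-\ell)\big].$$
On the closed interval $[c,r+\delta]$ the function $g$ is continuous and all three brackets are nonnegative. The second vanishes only if $\tau=c$ and $\eps=0$, and then the third equals $\delta>0$. Hence $g\ge g_0$ for a constant $g_0>0$ independent of $x$.

If $\theta$ is the angle between $u$ and $w$, then \eqref{eq:top} gives $\Delta(\ell,\sigma,\theta)\ge\Delta(\ell,\sigma,\pi/2)+g_0$. Therefore $\theta\ge\pi/2+\theta_0$ with $\theta_0=\min\{g_0/\sn(r),\pi/2\}$, and $\langle v,u\rangle\ge\sin\theta_0$. Any positive $\lambda<\min\{\inf m,\sin\theta_0\}$ gives (C1).
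\end{proof}

\begin{thm}\label{thm:main}
Let $\M$ be complete with sectional curvature at least $\kappa$. Let $K\subseteq\M$ be compact with profile $m$, let $L$ be an $(\eps,\delta)$-sample of $K$, and let $r$ be admissible.
\begin{enumerate}
\item[(i)] $L_r$ deformation retracts to $K_{r-\eps}$, and $K_t$ deformation retracts to $K_a$ for every $t\in[a,b)$. In particular $L_r$ deformation retracts to $K_a$.
\item[(ii)] If $r>a+\eps$ and \eqref{eq:adm} holds with strict inequality, then for every $t\in(a,b)$ an isotopy of $\M$ through homeomorphisms carries $L_r$ onto $K_t$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) We have $K_{r-\eps}\subseteq L_r\subseteq K_{r+\delta}\subseteq\{d_K<b\}$. The first retraction comes from Lemmas \ref{lem:key}, \ref{lem:patch} and \ref{lem:flow}. For the second, apply Lemmas \ref{lem:patch} and \ref{lem:flow} with $c=a$, the vectors \eqref{eq:down}, and no set $L$.

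(ii) Choose $\eps'>\eps$ so close to $\eps$ that $r$ is still admissible and $c=r-\eps'>a$. Let $X$ be the resulting field on $W=\{c<d_K<b\}$. Along each maximal trajectory $d_K$ decreases strictly through all of $(c,b)$. So the flow identifies $W$ with $\Sigma\times(c,b)$, where $\Sigma$ is a level set of $d_K$ and the second coordinate is $d_K$.

We have $d_L<r$ where $d_K<r-\eps$, and $d_L>r$ where $d_K>r+\delta$. Also $d_L$ is strictly decreasing along a trajectory near any time at which it equals $r$. So each trajectory meets the compact set $\{d_L=r\}$ exactly once. This set is therefore the graph of a continuous function $\Sigma\to(c,b)$, and $L_r\cap W$ is the region on or below the graph. Sliding along the second coordinate, with compact support in $W$, carries $L_r$ onto $K_t$ for any $t\in(c,b)$. The same product structure on $\{a<d_K<b\}$ shows that the sets $K_t$ with $a<t<b$ are all isotopic.
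\end{proof}

\section{Optimality of the reconstruction theorem}\label{sec:sharp}

In this section $n\ge2$, $b<\varpi$ and $m$ is saturated. Balls $B(x,r)$ are open. We need sets whose distance function grows along a geodesic as slowly as $m$ permits. For $\kappa=0$ and constant $m<1$, the cavity below is the convex hull of two balls.

\begin{lem}\label{lem:cavity}
Let $\gamma$ be a unit speed geodesic of $\M^n_\kappa$, let $I=[s_-,s_+]$ have length less than $2\varpi$, and let $\rho:I\to(a,b]$ satisfy $\rho'=m(\rho)$ and $\rho(s_+)=b$. Put
$$f(z)=\max_{s\in I}\big(\rho(s)-d(z,\gamma(s))\big),\qquad U=\{f>0\}=\bigcup_{s\in I}B(\gamma(s),\rho(s)),$$
and let $K=\M^n_\kappa\setminus U$. Then $d_K=f$ on $U$, the closed set $K$ has profile $m$, and $\{d_K>t\}$ is nonempty and connected for $0\le t<b$.
\end{lem}
\begin{proof}
Let $z\in U$ and let $s_0$ attain the maximum defining $f(z)$. The ball $B(z,f(z))$ lies in $U$, so $d_K(z)\ge f(z)$. Extend the segment from $\gamma(s_0)$ through $z$ to a point $q$ at distance $\rho(s_0)$ from $\gamma(s_0)$, and let $\varphi$ be its angle with $\gamma'(s_0)$. If $z=\gamma(s_0)$, choose a direction with $\cos\varphi=-\rho'(s_0)$. In both cases, using the maximality of $s_0$ in the first,
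\begin{equation}\label{eq:foc}
(s-s_0)\big(\rho'(s_0)+\cos\varphi\big)\le0\qquad\text{for all }s\in I.
\end{equation}
We show that $q\in K$, which gives $d_K(z)\le d(z,q)=f(z)$.

Put $u=\md\circ\rho$ and $E=\sn(\rho)^2(1-\rho'^2)$. The function $E$ is continuous, and it is nondecreasing because $m$ is saturated. We have $u'>0$ and $u'^2=2u-\kappa u^2-E$. So $u'$ is continuous of bounded variation, and differentiating gives
$$u''+\kappa u=1-\omega,\qquad\text{where }\omega=\frac{dE}{2u'}\text{ is a nonnegative measure}.$$
By \eqref{eq:cos} the function $v(s)=\md(d(q,\gamma(s)))$ satisfies $v''+\kappa v=1$. Hence $w=v-u$ satisfies $w''+\kappa w=\omega$, with $w(s_0)=0$ and $w'(s_0)=-\sn(\rho(s_0))(\rho'(s_0)+\cos\varphi)$. Thus
$$w(s)=w'(s_0)\sn(s-s_0)+\int\sn(|s-\sigma|)\,d\omega(\sigma),$$
where the integral is over the interval between $s_0$ and $s$. Both terms are nonnegative, by \eqref{eq:foc} and because $|s-s_0|<2\varpi$. So $d(q,\gamma(s))\ge\rho(s)$ for all $s\in I$, that is, $q\in K$.

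If $z\ne\gamma(s_0)$, moving towards $\gamma(s_0)$ increases $f$ at unit rate. If $z=\gamma(s_0)$ and $f(z)<b$, then $s_0<s_+$, and moving along $\gamma$ increases $f$ at rate at least $\rho'(s_0)=m(f(z))$. So $K$ has profile $m$. Finally, $\{f>t\}$ is the union of the balls $B(\gamma(s),\rho(s)-t)$ over the nonempty interval on which $\rho(s)>t$, so it is connected.
\end{proof}

The next proof places several examples side by side, one for each range of radii. This device is taken from the case $\mu=1$ in \cite{tight}.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, let $b<\varpi$ and let $m$ be saturated. Let $J\subseteq[0,\infty)$ be a nonempty closed set containing no admissible radius. Then there are a compact set $K$ with profile $m$ and an $(\eps,\delta)$-sample $L$ of $K$ such that $L_r$ is not homotopy equivalent to $K_t$ for any $r\in J$ and $t\in[a,b)$. The ambient space is $\M^n_\kappa$ if $\kappa\le0$ or if $J$ is a single point. Otherwise it is a disjoint union of finitely many copies of $\M^n_\kappa$.
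\end{thm}
\begin{proof}
We build the example from \emph{pieces}. A piece consists of a bounded open set $U\subset\M^n_\kappa$ and a ball $B$, either of which may be empty. It defines $K=\M^n_\kappa\setminus U$ and $L=K_\delta\setminus B$. Each piece will have these properties.
\begin{enumerate}
\item[(P1)] $K$ has profile $m$, and $K\subseteq L_\eps$.
\item[(P2)] Every point outside $L$ is at distance less than $b-\delta$ from a fixed complete geodesic.
\end{enumerate}

\emph{Type 0.} Take $U=B(y,b)$ and $B=\emptyset$. Both properties are clear.

\emph{Type 1.} If $r'=\min\{a+\eps,b-\delta\}$ is positive, take $U=B(x,r'-\eps)$ and $B=B(x,r')$. Here $d_K\le a$ everywhere, and $K\subseteq L_\eps$ by pushing points radially away from $x$. For $r<r'$ the point $x$ is not in $L_r$ and is enclosed by $\partial B\subseteq L$. We say that this piece \emph{covers} the radii in $[0,r')$.

\emph{Type 2.} Suppose that $a+\eps<b-\delta$, and let $r_0\in J\cap[a+\eps,b-\delta]$. Put $c=r_0-\eps$ and $s_+=\Lambda(c,b)$, and define $\rho:[0,s_+]\to[c,b]$ by $\Lambda(c,\rho(s))=s$.

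If $\kappa>0$ and $s_+>\varpi$, we first modify $m$ for this piece, by keeping $\sn(t)^2(1-m(t)^2)$ constant for $t\ge\rho(\varpi)$. The new profile is saturated and is at least the old one, and $\rho$ is unchanged on $[0,\varpi]$. For $s\ge\varpi$ the positive decreasing function $\cs\circ\rho$ now solves $y''+\kappa y=0$, so it would vanish before $s=2\varpi$. Thus we may assume $s_+<2\varpi$.

Fix a geodesic $\gamma$. Say that a point has coordinates $(s,\xi)$, with $0\le\xi<\varpi$, if it lies at distance $\xi$ from $\gamma(s)$ in a direction perpendicular to $\gamma$. Let
$$f_0(z)=\max_{0\le s\le s_+}\big(\rho(s)-d(z,\gamma(s))\big).$$
Then $f_0(p)<\delta$ for a point $p$ with coordinates $(0,r_0)$. Indeed, the term with $s=0$ is $-\eps<\delta$. For $0<s<\varpi$ the term is $\rho(s)-h(r_0,s)$, which is less than $\delta$ because $r_0$ is not admissible. For $s\ge\varpi$ it is negative, since $d(p,\gamma(s))\ge\varpi>b$. By continuity there is $\sigma\in(0,s_+)$, with $r_0+\sigma<\varpi$, such that
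\begin{equation}\label{eq:box}
f_0<\delta\quad\text{at all points with }|s|\le\sigma\text{ and }|\xi-r_0|\le\sigma .
\end{equation}

If $r_0>0$, choose a positive $r''\in(r_0-\sigma,r_0)$ with $h(r'',\sigma)>r_0$. If $r_0=0$, put $r''=0$. Next choose $\eta\in[0,\sigma)$ such that $r'=\rho(\eta)+\eps$ satisfies
$$r'\le\min\{r_0+\sigma,\ b-\delta,\ h(r'',\sigma-\eta)\}.$$
If $r_0<b-\delta$ we take $\eta$ small and positive, so that $r'>r_0$. If $r_0=b-\delta$ we take $\eta=0$. In both cases $\rho(\eta)>a$. Let $U$ be the cavity of Lemma \ref{lem:cavity} for $I=[\eta,s_+]$, and put
$$x=\gamma(\eta),\qquad y=\gamma(s_+),\qquad B=B(x,r').$$
The function $f$ of that lemma is at most $f_0$, and $K_\delta=\{f\le\delta\}$. Property (P2) holds with the geodesic $\gamma$.

For (P1) it remains to consider a point $z\in K\cap B$. Let $\gamma(s_1)$ be a point of $\gamma(I)$ nearest to $z$. Then
$$r'-\eps\le\rho(s_1)\le d(z,\gamma(s_1))<r' .$$
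Extend the segment from $\gamma(s_1)$ to $z$ to length $r'$. It ends at a point $z'$ with $d(z,z')\le\eps$. For each $s\in I$ other than $s_1$, this segment makes an angle $\theta\ge\pi/2$ with the arc from $\gamma(s_1)$ to $\gamma(s)$. By \eqref{eq:cos}, for such $\theta$ the quantity $\min\{\Delta(\ell,|s-s_1|,\theta),\varpi\}$ is nondecreasing in $\ell\in[0,\varpi)$ and is at least $\ell$. The same is trivially true for $s=s_1$. Hence $d(z',\gamma(s))\ge\rho(s)$ for all $s\in I$, and $d(z',x)\ge r'$. So $z'\in K\setminus B\subseteq L$.

Now consider the solid cylinder $Q=\{|s|\le\sigma,\ \xi\le r'\}$. It has $x$ in its interior and does not contain $y$. The points of its side $\xi=r'$ lie in $K_\delta$ by \eqref{eq:box} and lie outside $B$, so they belong to $L$. The same holds for the points of its two lids with $r''\le\xi\le r'$, whose distance from $x$ is at least $h(r'',\sigma-\eta)\ge r'$. Therefore $\partial Q\subseteq L_{r''}$. On the other hand $d_L(x)\ge r'$ and $d_L(y)\ge b-\delta\ge r'$. So for $r\in[r'',r')$ the points $x$ and $y$ lie in different components of the complement of $L_r$. We say that this piece \emph{covers} $[r'',r')$.

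\emph{Assembling the pieces.} The interval covered by a piece of type 2 is a neighborhood of $r_0$ in $[0,\infty)$ if $r_0<b-\delta$. It has the form $[r'',b-\delta)$ if $r_0=b-\delta$. Since $J\cap[0,b-\delta]$ is compact, finitely many pieces of types 1 and 2 cover $J\cap[0,b-\delta)$. Add a piece of type 0 if $J$ contains a radius $r\ge b-\delta$. If $J$ is a single point, one piece suffices.

For $\kappa>0$, put each piece in its own sphere, and call every component of the complement of a compact set a \emph{hole}. For $\kappa\le0$, move the pieces so that the $2b$-neighborhoods of the sets $U_i\cup B_i$ lie inside disjoint closed balls $D_i$, all contained in a closed ball $D$. Put
$$K=D\setminus\bigcup U_i,\qquad L=K_\delta\setminus\bigcup B_i,$$
and call the bounded components of a complement holes. Outside $D$ we have $\|\nabla_K\|=1$. So in either case $K$ has profile $m$ and $L$ is an $(\eps,\delta)$-sample of $K$.

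By Alexander duality, the number of holes of a compact set $Y$ is $\operatorname{rank}\check H^{n-1}(Y)$ if $\kappa\le0$. If $\kappa>0$ it is $\operatorname{rank}\check H^{n-1}(Y)-\operatorname{rank}\check H^{n}(Y)$ plus the number of spheres. In both cases it depends only on the homotopy type of $Y$.

Let $N$ be the number of pieces of types 0 and 2. For $a\le t<b$ the set $K_t$ has exactly $N$ holes. Let $r\in J$. If $r<b-\delta$, the $N$ points $y$ lie in distinct holes of $L_r$; for $\kappa\le0$ they are separated by the spheres $\partial D_i\subseteq L$. A piece covering $r$ contributes a further hole, so $L_r$ has more than $N$ holes.

If $r\ge b-\delta$ then $N\ge1$. By (P2), a point of $U_i\cup B_i$ reaches $L$ within distance $b-\delta$ by moving perpendicularly away from the geodesic of its piece. So $L_r$ is the ball $D_{\delta+r}$ if $\kappa\le0$ and the whole space if $\kappa>0$, and it has no holes.
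\end{proof}

Theorems \ref{thm:main} and \ref{thm:sharp} with $m\equiv\mu$ give the first theorem of the introduction. Together with Proposition \ref{prop:sat} they settle every profile.

\begin{cor}
Let $b<\varpi$, let $m$ be any profile and let $r\ge0$. Then $L_r$ is homotopy equivalent to $K_a$ for every compact $K$ with profile $m$ in a complete manifold of curvature at least $\kappa$, and every $(\eps,\delta)$-sample $L$ of $K$, if and only if $r$ is admissible for $\bar m$.
\end{cor}

\begin{rem}
The sets $L$ above are compact but not finite. If $\eps>0$ and $J=\{r\}$ with $r>0$, then $L$ can be taken finite. By continuity, $r$ stays inadmissible when we decrease $\eps$ slightly, and when we increase $b$ slightly and extend $m$ by a constant. So we may assume $r\ne b-\delta$. Build the example for the smaller $\eps$ and replace $L$ by a sufficiently dense finite subset $L'$. If $r<b-\delta$, the separating surfaces used above lie in an offset of $L$ of radius less than $r$, and hence in $L'_r$. If $r>b-\delta$, then $L'_r$ is the whole sphere, or contains $D_\delta$ and is star-shaped about its center. In both cases the count of holes is still wrong.
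\end{rem}

\section{Applications to point cloud data}\label{sec:app}

Let $A$ be an unknown compact set and $S$ a point cloud which is an $(\eps,\delta)$-sample of it. Suppose that $\|\nabla_A\|\ge\mu$ wherever $a<d_A<b$. Theorem \ref{thm:main} with $K=A$ and $L=S$ says that $S_r$ deformation retracts to $A_a$ for each admissible $r$. If the gradient bound is known for $S$ instead, we take $K=S$ and $L=A$ and exchange $\eps$ and $\delta$. Then $A_r$ deformation retracts to $S_a$. In both cases we want to know which radii are admissible.

\begin{cor}\label{cor:explicit}
Let $m\equiv\mu$ and $b<\varpi$. An admissible radius exists if and only if
\begin{equation}\label{eq:top-b}
h_\kappa\Big(r,\frac{b+\eps-r}{\mu}\Big)+\delta\le b
\end{equation}
for some $r\in[a+\eps,b+\eps)$. For $\kappa=0$ we have the following.
\begin{enumerate}
\item[(i)] Put $\nu=\sqrt{1-\mu^2}$. A radius $r\ge a+\eps$ is admissible if and only if either \eqref{eq:top-b} holds, or $\mu<1$, $(1-\nu)r\ge\eps+\delta$ and $r-\eps+\mu^2r/\nu\le b$.
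\item[(ii)] If $(1+\mu^2)(a+\eps)\le b+\eps$, an admissible radius exists if and only if
$$\eps+\sqrt{1+\mu^2}\,\delta\le\big(\sqrt{1+\mu^2}-1\big)b,$$
and then $r=(b+\eps)/(1+\mu^2)$ is admissible.
\item[(iii)] If $(1+\mu^2)(a+\eps)>b+\eps$, an admissible radius exists if and only if
$$\delta+\sqrt{(a+\eps)^2+(b-a)^2/\mu^2}\le b,$$
and then $r=a+\eps$ is admissible.
\end{enumerate}
\end{cor}
\begin{proof}
If $(r,t)$ satisfies \eqref{eq:adm} then so does $(r+b-t,b)$, by the triangle inequality in $\M^2_\kappa$. This gives the first claim.

Let $\kappa=0$. The function $s\mapsto r-\eps+\mu s-\sqrt{r^2+s^2}$ is concave. It is nondecreasing if $\mu=1$, and otherwise it has its maximum $(1-\nu)r-\eps$ at $s=\mu r/\nu$. Admissibility says that it reaches $\delta$ for some $s$ with $0<s\le(b+\eps-r)/\mu$, which gives (i). Finally, $r^2+(b+\eps-r)^2/\mu^2$ is convex in $r$, with minimum $(b+\eps)^2/(1+\mu^2)$ at $r=(b+\eps)/(1+\mu^2)$. Minimizing it over $r\ge a+\eps$ gives (ii) and (iii).
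\end{proof}

Take $a=0$ and $b=R$. In case (iii) we have $\eps>R$, so the inequalities in (ii) and (iii) both fail. The second theorem of the introduction follows, using Theorem \ref{thm:sharp} with $J=[0,\infty)$.

We now compare with earlier work, taking $\kappa=0$ and $\eps=\delta$. The choice $t=r+3\delta$ in \eqref{eq:adm} shows that $L_r$ deformation retracts to $K_{r-\delta}$ as soon as
$$(4-\mu^2)\delta\le\mu^2r\qquad\text{and}\qquad\|\nabla_K\|\ge\mu\ \text{ on }\{r-\delta<d_K<r+3\delta\}.$$
This special case already contains Turner's theorem, with a weaker inequality, a thinner annulus, and no injectivity radius.\footnote{The annulus $r-\delta\le d_K\le r-\delta+2\delta/\mu$ printed in the arXiv statement is too thin for $\mu$ near $1$. By Corollary \ref{cor:explicit}(i), $r=6$ is inadmissible for $m\equiv0.91$, $a=4.9$, $b=7.3$ and $\eps=\delta=0.99$. Theorem \ref{thm:sharp} then gives a counterexample to the printed statement with $\mu=0.9$, $\delta=1$ and $r=6$.} For sets of $\mu$-reach $R$ the optimal bound is
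$$\frac\delta R\le\frac{\sqrt{1+\mu^2}-1}{\sqrt{1+\mu^2}+1}=\frac{\mu^2}{\big(1+\sqrt{1+\mu^2}\big)^2}.$$
At $\mu=1$ this is the constant $3-2\sqrt2$ of \cite{NSW,tight}. The bound in \cite{CCL} is $\mu^2/(5\mu^2+12)$. The bound in \cite{Turner} is $\mu^2/(4+4\mu)$, which is reported there to beat that of \cite{ALS} for $\mu<0.945$. Since $(1+\sqrt{1+\mu^2})^2\le4+2\mu^2<4+4\mu$, Turner's bound is strictly smaller than the optimal one for every $\mu$, though the ratio tends to $1$ as $\mu\to0$.
\begin{center}
\begin{tabular}{l|cccc}
$\mu$ & $0.25$ & $0.5$ & $0.75$ & $0.9$\\ \hline
Chazal, Cohen-Steiner and Lieutier & $0.0051$ & $0.0189$ & $0.0380$ & $0.0505$\\
Turner & $0.0125$ & $0.0417$ & $0.0804$ & $0.1066$\\
Optimal & $0.0152$ & $0.0557$ & $0.1111$ & $0.1473$
\end{tabular}
\end{center}
The gain is larger for thin annuli. There \cite{Turner} requires $\delta<\mu(b-a)/4$, while Corollary \ref{cor:explicit}(iii) gives the exact condition
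$$\delta\le\frac{b-a}2\Big(1-\frac{b-a}{\mu^2(a+b)}\Big).$$

Theorem \ref{thm:sharp} is about offsets, and other methods might tolerate more noise. Chazal and Lieutier \cite{CL} showed that the homotopy type of the small offsets of a Euclidean set is determined by any sample within a quarter of its weak feature size, the least positive critical value of its distance function. We end with the exact threshold for the $\mu$-reach. It needs no curvature bound.

\begin{thm}\label{thm:any}
Let $K$ and $K'$ be compact sets of $\mu$-reach at least $R$ in a complete Riemannian manifold. If $d_H(K,K')<(1+\mu)R/2$ then $K$ and $K'$ are homotopy equivalent. For each $\mu\in(0,1]$ this fails in $\R^2$ if equality is allowed.

Consequently, among sets of $\mu$-reach at least $R$, a compact sample within Hausdorff distance $\delta$ always determines the homotopy type if and only if $\delta<(1+\mu)R/4$.
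\end{thm}
\begin{proof}
Put $e=d_H(K,K')$ and choose $0<\lambda<\mu$ with $2e/(1+\lambda)<R$. Lemmas \ref{lem:patch} and \ref{lem:flow}, with $c=0$, $b=R$ and the vectors \eqref{eq:down}, give flows $H$ and $H'$ for $K$ and $K'$. At time $R/\lambda$ these are retractions $\pi:\{d_K<R\}\to K$ and $\pi':\{d_{K'}<R\}\to K'$. For $x\in K$ we have
$$d_K(H'(x,s))\le\min\big\{s,\ e+\max\{0,e-\lambda s\}\big\}\le\frac{2e}{1+\lambda}<R .$$
So $\pi(H'(x,s))$ is a homotopy from the identity of $K$ to $\pi\circ\pi'|_K$. By symmetry, $\pi'|_K$ and $\pi|_{K'}$ are homotopy inverses.

For the example let $R=1$, $e=(1+\mu)/2$ and $\nu=\sqrt{1-\mu^2}$, and put
$$g(x_1,x_2)=1-e+\mu x_1-\nu|x_2| .$$
Consider the wedges $V=\{g>0\}$ and $V'=\{g>e\}=\{\mu(x_1-1)>\nu|x_2|\}$, and the open unit disc $B$, which is disjoint from $V'$. Let $D$ be a large closed disc centered at the apex $(-(1-e)/\mu,0)$ of $V$, and put
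$$K=D\setminus V,\qquad K'=D\setminus(V'\cup B).$$

The upper and lower halves of $D\setminus V$ are convex, so only points of the $x_1$-axis can have two nearest points in it. Those at distance less than $1$ have their nearest points on the two sides of the wedge, and the gradient there has norm $\mu$. The same holds for $D\setminus V'$. Removing $B$ changes the distance function only inside $B$, where the gradient has norm $1$ except at the center, which is at distance $1$. So $K$ and $K'$ have $\mu$-reach at least $1$.

On $D\cap V$ we have $d_K=g$, so $K'\subseteq K_e$. A point of $K\setminus K'$ lies in $B$ at distance at least $1-e$ from the origin, so it is within $e$ of $\partial B\subseteq K'$. Thus $d_H(K,K')\le e$. But $K$ is star-shaped, whereas the complement of $K'$ has the bounded component $B$. So they are not homotopy equivalent.

Finally, two sets within $\delta$ of the same sample are within $2\delta$ of each other. In the example, $K_{e/2}\cap K'_{e/2}$ is within Hausdorff distance $e/2$ of both $K$ and $K'$, as one sees by taking midpoints. This proves the last statement.
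\end{proof}

For small $\mu$, then, offsets tolerate noise of about $\mu^2R/4$, although the sample retains the homotopy type up to noise of about $R/4$. It would be interesting to know where the Vietoris--Rips complex stands, and to extend Theorem \ref{thm:sharp} to $b\ge\varpi$.

\section{Index of Notation}

\begin{itemize}
\item[$\M$] is the ambient manifold, and $\M^n_\kappa$ is the model space of curvature $\kappa$.
\item[$\varpi$] is $\pi/(2\sqrt\kappa)$ for $\kappa>0$ and $\infty$ otherwise.
\item[$K,L$] are compact sets with $K\subseteq L_\eps$ and $L\subseteq K_\delta$.
\item[$A,S$] are a shape and a sample of it.
\item[$K_r$] is the offset $\{d_K\le r\}$.
\item[$\Gamma_K$] is the set of directions of segments to nearest points of $K$.
\item[$\nabla_K$] is the generalized gradient of $d_K$.
\item[$m,\bar m$] are a profile on $(a,b]$ and its saturation.
\item[$\Lambda$] is the climbing length, $\Lambda(\tau,t)=\int_\tau^t du/m(u)$.
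\item[$\Delta,h$] are the third side of a model triangle and the hypotenuse of a right one.
\item[$X,H$] are a vector field satisfying (C1) and (C2), and its stopped flow.
\end{itemize}

\end{document}
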